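# An elementary proof of the trace ideal criterion for composition operators on one-component model spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleman, Lyubarskii, Malinnikova and Perfekt characterized the Schatten class composition operators $C_\varphi:K_\vartheta\to H^2$, for one-component inner $\vartheta$, by an integral condition on the Nevanlinna counting function. We give a short proof from textbook facts that treats all $0<p<\infty$ at once. It uses no Carleson measures, no singular integrals and no earlier Schatten class criterion. The one estimate on one-component functions that it needs is proved from the definition.

## 1. Introduction

Let $\vartheta$ be a nonconstant inner function in the unit disc $\mathbb D$, and let $K_\vartheta=H^2\ominus\vartheta H^2$. As in [1], $\vartheta$ is *one-component* if $\{z\in\mathbb D:|\vartheta(z)|<\varepsilon\}$ is connected for all $\varepsilon<1$ close enough to $1$. For a holomorphic map $\varphi:\mathbb D\to\mathbb D$ put $C_\varphi f=f\circ\varphi$ and

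$$
N(z)=\sum_{\varphi(\zeta)=z}\log\frac1{|\zeta|},\qquad k(z)=\frac{1-|\vartheta(z)|^2}{1-|z|^2},
$$

where preimages are counted with multiplicity. Let $dA=dx\,dy/\pi$, and let $\mathcal S_p$ denote the Schatten class.

**Theorem.** *Let $\vartheta$ be one-component, $0<p<\infty$ and $s\ge0$. Then $C_\varphi:K_\vartheta\to H^2$ belongs to $\mathcal S_p$ if and only if*

$$
I_s:=\int_{\mathbb D}(Nk)^{p/2}\,k^2\,(1-|\vartheta|)^s\,dA<\infty .
$$

The main theorem of [1], as stated in the arXiv version, has the condition

$$
\int_{\mathbb D}\left(\frac{N(z)(1-|\vartheta(z)|)^2}{1-|z|^2}\right)^{p/2}\left(\frac{1-|\vartheta(z)|^2}{1-|z|^2}\right)^2dA<\infty .
$$

This integral lies between $2^{-p/2}I_{p/2}$ and $I_{p/2}$. The proof in [1] leads to the same condition with $1-|\vartheta|^2$ in place of $(1-|\vartheta|)^2$, which is $I_0<\infty$. The theorem above covers both forms.

### Previous results

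The criteria on the whole of $H^2$ are due to Luecking [12] and Luecking–Zhu [13]. Compactness of $C_\varphi$ on $K_\vartheta$ was characterized by Lyubarskii and Malinnikova [14]; see Doubtsov [7] for recent extensions. The only earlier proof of the theorem that I know is the one in [1]. It has four stages.

1. The space $K_\vartheta$ is realized as a complemented subspace of the Hardy–Smirnov space of a larger domain. This uses Cohn's extension theorem [5], the Hayman–Wu theorem and David's theorem on the Cauchy integral.
2. The embedding into $L^2$ of the pullback measure of $\varphi$ is extended to that space and transferred conformally to the disc. There Luecking's theorem [12] applies.
3. The pullback measure is compared with $N$. This uses theorems of Lefèvre, Li, Queffélec and Rodríguez-Piazza [11] and a summation over Carleson squares.
4. The result is expressed through $k$, using Aleksandrov's theorems on one-component functions [2].

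For $p\ge1$, the first two stages can be replaced by Baranov's embedding theorem [3], which rests on weighted Bernstein inequalities.

### What is new

The contribution is the proof, which uses none of these results. The freedom in $s$ is a by-product. We work with $f'$ and $N$ throughout, so the results of [1] on general embeddings are neither used nor reproved.

The Littlewood–Paley formula, applied on both sides of the circle, gives a Bessel-type inequality (6) for $f'$ on Whitney discs. Sufficiency follows from (6) by Taylor expansion. Necessity follows from (6) and a short Hilbert space lemma, with no interpolation or off-diagonal estimates. Connectedness of the level set is used once, through the minimum principle.

Several ingredients have antecedents, although all are proved below.

- Continuing $K_\vartheta$ up to a reflected level set is Cohn's idea [5]. Lemma 4 is related to his derivative estimate [6] and to the area norms in [4].
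- Lemma 1 is a weighted form of the Hardy–Littlewood–Fefferman–Stein inequality [9], proved by the familiar device of maximizing a weighted function. Sub-mean value estimates for powers of $N$ are used in [13].
- Lemma 2 is a crude form of the harmonic measure estimate in [10], proved by a classical reflection trick.
- El-Fallah and El Ibbaoui [8] avoided off-diagonal estimates on Bergman spaces, treating convex and concave trace functions separately. Lemma 3 serves the same purpose for all $p$.
- The comparison $k\asymp1/d$ in Lemma 5 is a known consequence of [2]; see [1, 4].

## 2. Notation and standard facts

Fix $\varepsilon\in(|\vartheta(0)|,1)$ such that $E=\{z\in\mathbb D:|\vartheta(z)|<\varepsilon\}$ is connected. For $z\in\mathbb C$ put

$$
d(z)=\inf_{w\in E\setminus\{0\}}|z-1/\bar w|,\qquad \delta(z)=\bigl|1-|z|\bigr|,
$$

and let $\Omega=\{d>0\}$. The function $d$ is $1$-Lipschitz. The open set $\Omega$ contains $\mathbb D$, and it is bounded because $E$ is a neighbourhood of $0$.

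We write $B(z,r)$ for an open disc, $cB$ for the concentric dilate of a disc $B$, and $\mathbb T$ for the unit circle. Constants implied by $\lesssim$ and $\asymp$ depend only on $\vartheta$, $\varepsilon$ and the exponents involved. We assume that $\varphi$ is nonconstant, since otherwise $C_\varphi$ has rank at most one and $N=0$ a.e.

Besides elementary complex analysis and operator theory, we use three textbook facts; see [16] for (A) and (B), and [15] for (C).

**(A) The Littlewood–Paley formula and its change of variables.** For $f\in H^2$,

$$
\|f\|^2=|f(0)|^2+2\int_{\mathbb D}|f'|^2\log\frac1{|z|}\,dA, \tag{1}
$$

$$
\|C_\varphi f\|^2=|f(\varphi(0))|^2+2\int_{\mathbb D}|f'|^2N\,dA. \tag{2}
$$

**(B) Jensen's formula.** Set $N=0$ outside $\mathbb D$. On $\mathbb C\setminus\{\varphi(0)\}$, the function $N$ is the increasing limit, as $r\uparrow1$, of the subharmonic functions

$$
z\mapsto\frac1{2\pi}\int_0^{2\pi}\log|\varphi(re^{it})-z|\,dt-\log|\varphi(0)-z| .
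$$

Hence $N$ has the *sub-mean value property* there: its value at the centre of a closed disc in this set is at most its area mean over the disc. Also $N(z)\le\log(2/|z-\varphi(0)|)$ in $\mathbb D$. So $N$ is bounded outside any neighbourhood of $\varphi(0)$, and all its positive powers are integrable.

**(C) Continuation by reflection.** If $f\in K_\vartheta$, then the boundary function $g=\vartheta\bar f$ belongs to $H^2$. Moreover $f$ continues analytically across every arc of $\mathbb T$ near which $|\vartheta|$ is bounded below, by the formula

$$
f(1/\bar w)=\overline{g(w)/\vartheta(w)}. \tag{3}
$$

Since $|\vartheta|\ge\varepsilon$ on $\mathbb D\setminus E$, every $f\in K_\vartheta$ is thus holomorphic in $\Omega$.

## 3. Three general lemmas

**Lemma 1.** *Let $q>0$, $s\ge0$, and let $B\subset\mathbb C$ be a disc of radius $r$. If $u\ge0$ is a bounded Borel function with the sub-mean value property in $2B$, then*

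$$
r^{2+s}\sup_Bu^q\le C(q,s)\int_{2B}u^q\delta^s\,dA .
$$

*Proof.* Let $t(z)=\frac12\operatorname{dist}(z,\partial(2B))$ and $M=\sup_{2B}t^{2+s}u^q$. We may assume $M>0$. Choose $a\in 2B$ with $t(a)^{2+s}u(a)^q\ge M/2$, and let $U=B(a,t(a))$.

On $U$ we have $t\ge t(a)/2$, and so $u\le Lu(a)$ with $L=2^{(3+s)/q}$. The mean of $u$ over $U$ is at least $u(a)$. Therefore $u\ge u(a)/2$ on at least the fraction $1/(2L)$ of the area of $U$.

Every circle meets $U$ in length at most $2\pi t(a)$. In polar coordinates this shows that $\{\delta<t(a)/(16L)\}$ occupies at most the fraction $1/(4L)$ of $U$. So on at least the fraction $1/(4L)$ of $U$ we have both $u\ge u(a)/2$ and $\delta\ge t(a)/(16L)$. Hence $\int_Uu^q\delta^s\,dA\gtrsim M$. Since $t\ge r/2$ on $B$, the lemma follows. ∎

**Lemma 2.** *If $u$ is positive and harmonic in $\mathbb D$, and $u\ge1$ on a path in $\mathbb D$ from $a$ to $b$, then $|a-b|\le17\,u(0)$.*

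*Proof.* We may assume $t:=u(0)<1/2$, so the path avoids $0$. Let $n\ge1$ be the largest integer with $2nt<1$. Then $4nt\ge1$.

Suppose that a continuous branch of the argument changes by $\pi/n$ along some subpath $\gamma$. After a rotation, and reversing $\gamma$ if necessary, the argument starts at $0$ and ends at $\pi/n$. The reflections in the lines $\mathbb R$ and $e^{i\pi/n}\mathbb R$ generate a group $G$ of order $2n$. The $2n$ images of $\gamma$ under $G$ join into a closed curve in $\mathbb D$ that winds once around $0$. On this curve the harmonic function $\sum_{\rho\in G}u\circ\rho$ is at least $1$. Its value at $0$ is $2nt<1$, which contradicts the minimum principle.

Hence $\bigl|a/|a|-b/|b|\bigr|\le\pi/n\le4\pi t$. Harnack's inequality gives $1\le u(a)\le2t/(1-|a|)$, so $1-|a|\le2t$, and likewise for $b$. Thus $|a-b|\le(4\pi+4)t\le17t$. ∎

**Lemma 3.** *Let $T\in\mathcal S_p$, $0<p<\infty$, act from a separable Hilbert space $H$ to a Hilbert space. Suppose that linear functionals $\ell_j$ on $H$ and positive numbers $b_j,c,M$ satisfy, for all $j$ and all $f\in H$,*

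$$
\|\ell_j\|\ge c,\qquad \sum_j|\ell_j(f)|^2\le M\|f\|^2,\qquad b_j|\ell_j(f)|\le\|Tf\| .
$$

*Then $\sum_jb_j^p<\infty$.*

*Proof.* Let $(e_n)$ be an orthonormal basis of $H$ with $T^*Te_n=\sigma_n^2e_n$ and $\sigma_n\ge0$. Fix $j$. On the closed span of those $e_n$ with $\sigma_n\le cb_j/2$, the third hypothesis shows that $\ell_j$ has norm at most $c/2$. So the sum of $|\ell_j(e_n)|^2$ over the remaining $n$ is at least $3c^2/4$. Therefore

$$
\frac{3c^2}4\Bigl(\frac{cb_j}2\Bigr)^p\le\sum_n\sigma_n^p\,|\ell_j(e_n)|^2 .
$$

The sum over $j$ of the right side is at most $M\sum_n\sigma_n^p<\infty$. ∎

## 4. Derivatives of functions in $K_\vartheta$

**Lemma 4.** *For $f\in K_\vartheta$ we have $\int_\Omega|f'|^2\delta\,dA\lesssim\|f\|^2$.*

*Proof.* Since $\Omega$ is bounded, $\delta(z)\lesssim\bigl|\log|z|\bigr|$ on $\Omega$. The integral over $\mathbb D$ is therefore controlled by (1). By (3) and the substitution $z=1/\bar w$, the rest is at most a constant times

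$$
\int_{\mathbb D\setminus E}|(g/\vartheta)'(w)|^2\log\frac1{|w|}\,dA(w).
$$

On $\mathbb D\setminus E$,

$$
|(g/\vartheta)'|=\frac{|2\vartheta g'-(\vartheta g)'|}{|\vartheta|^2}\le\frac{2|g'|+|(\vartheta g)'|}{\varepsilon^2}.
$$

Now apply (1) to $g$ and $\vartheta g$, both of which have norm $\|f\|$. ∎

Lemma 1 with $u=|f'|$, $q=2$ and $s=1$, together with Lemma 4, gives

$$
\sup_{B(z,d(z)/4)}|f'|\lesssim d(z)^{-3/2}\|f\|\qquad(z\in\mathbb D,\ f\in K_\vartheta). \tag{4}
$$

The next lemma shows that (4) is sharp wherever $k\ge2$.

**Lemma 5.** *We have $k\asymp1/d$ in $\mathbb D$. Moreover, there is $\eta\in(0,1/16]$ such that, for every $z\in\mathbb D$ with $k(z)\ge2$, some unit vector $f_z\in K_\vartheta$ satisfies*

$$
\operatorname{Re}f_z'\gtrsim d(z)^{-3/2}\quad\text{on }B(z,2\eta d(z)). \tag{5}
$$

*Proof.* Fix $z\in\mathbb D$. Let $\tau(\zeta)=(z-\zeta)/(1-\bar z\zeta)$, which is an involution of $\mathbb D$. Choose $\lambda\in\mathbb T$ with $\lambda\vartheta(z)=|\vartheta(z)|$. The positive harmonic function

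$$
u=\frac{1-\operatorname{Re}(\lambda\,\vartheta\circ\tau)}{1-\varepsilon}
$$

is at least $1$ on $\tau(E)$. This set is open and connected, hence path connected. For $w\in E\setminus\{0\}$, Lemma 2 gives

$$
\frac{1-|z|^2}{|z-1/\bar w|}=|\tau(0)-\tau(w)|\le17\,\frac{1-|\vartheta(z)|}{1-\varepsilon}.
$$

Taking the supremum over $w$, we get $1/d(z)\lesssim k(z)$.

If $k(z)<2$, the reverse inequality holds because $d$ is bounded. So let $k(z)\ge2$. The reproducing kernel

$$
k_z(\zeta)=\frac{1-\overline{\vartheta(z)}\vartheta(\zeta)}{1-\bar z\zeta}
$$

lies in $K_\vartheta$, and $\|k_z\|^2=k(z)$. By the Schwarz–Pick inequality $|\vartheta'|\le k$,

$$
|k_z'(z)|=\frac{|\bar zk(z)-\overline{\vartheta(z)}\vartheta'(z)|}{1-|z|^2}
\ge k(z)\frac{|z|-|\vartheta(z)|}{1-|z|^2}
=\frac{k(z)(k(z)-1)}{|z|+|\vartheta(z)|}\ge\frac{k(z)^2}4 .
$$

So a unimodular multiple $f_z$ of $k_z/\|k_z\|$ has $f_z'(z)\ge k(z)^{3/2}/4$. Comparison with (4) gives $k(z)\lesssim1/d(z)$.

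By the first part, $f_z'(z)\gtrsim d(z)^{-3/2}$. For $\eta\le1/16$, (4) and the Schwarz lemma give $|f_z'-f_z'(z)|\le C\eta\,d(z)^{-3/2}$ on $B(z,2\eta d(z))$, with $C$ independent of $z$ and $\eta$. Hence (5) holds for a small enough $\eta$. ∎

## 5. Proof of the theorem

### A Whitney covering

Fix $\eta$ as in Lemma 5. Choose a maximal family of discs

$$
D_j=B(z_j,r_j),\qquad z_j\in\mathbb D,\quad r_j=\eta\,d(z_j),
$$

such that the discs $\frac13D_j$ are pairwise disjoint. It has the usual properties.

- *The $D_j$ cover $\mathbb D$.* For $z\in\mathbb D$, maximality gives $j$ with $3|z-z_j|<r_j+\eta d(z)\le2r_j+|z-z_j|$.
- *On $8D_j$ we have $d(z_j)/2\le d\le3d(z_j)/2$.* In particular, the closure of $8D_j$ lies in $\Omega$.
- *The discs $8D_j$ have bounded overlap.* If $z\in8D_j$, then $r_j\asymp d(z)$, and only boundedly many disjoint discs of this size fit within distance $O(d(z))$ of $z$.

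Lemma 1 on the discs $4D_j$, followed by Lemma 4, gives the key inequality

$$
\sum_jr_j^3\sup_{4D_j}|f'|^2\lesssim\sum_j\int_{8D_j}|f'|^2\delta\,dA\lesssim\|f\|^2\qquad(f\in K_\vartheta). \tag{6}
$$

Call $j$ *regular* if $k(z_j)\ge2$ and $\varphi(0)\notin8D_j$. For any other $j$, either $r_j\asymp1/k(z_j)>1/2$ or $r_j\asymp d(\varphi(0))$. Since the discs $\frac13D_j$ are disjoint and $\Omega$ is bounded, all but finitely many $j$ are regular.

Put $q=p/2$ and

$$
a_j=r_j^{-3}\int_{2D_j}N\,dA ,
$$

which is finite by (B). We show that both conditions in the theorem are equivalent to $\sum_ja_j^q<\infty$.

### Step 1: $I_s<\infty$ if and only if $\sum_j a_j^q<\infty$

Let $F$ be the integrand of $I_s$, extended by zero outside $\mathbb D$. On $4D_j\cap\mathbb D$, Lemma 5 gives $k\asymp1/r_j$ and $1-|\vartheta|\asymp k\delta\asymp\delta/r_j$. For regular $j$, fact (B) allows us to apply Lemma 1 to $N$:

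$$
a_j^q\lesssim r_j^{-q}\sup_{2D_j}N^q\lesssim r_j^{-q-2-s}\int_{4D_j}N^q\delta^s\,dA\asymp\int_{4D_j}F\,dA .
$$

By bounded overlap, $I_s<\infty$ implies $\sum_j a_j^q<\infty$.

Conversely, $F\lesssim r_j^{-q-2}N^q$ on $D_j$, so $F$ is integrable on every $D_j$. If $j$ is regular and $z\in D_j$, the sub-mean value property on $B(z,r_j)\subset2D_j$ gives $N(z)\le r_ja_j$. Thus $\int_{D_j}F\,dA\lesssim a_j^q$ for regular $j$. Since the $D_j$ cover $\mathbb D$, $\sum_j a_j^q<\infty$ implies $I_s<\infty$.

### Step 2: if $\sum_j a_j^q<\infty$, then $C_\varphi\in\mathcal S_p$

For $f\in K_\vartheta$, expand

$$
r_j^{3/2}f'(z)=\sum_{m\ge0}c_{jm}(f)\Bigl(\frac{z-z_j}{4r_j}\Bigr)^m\qquad(z\in4D_j).
$$

By Parseval's identity, $\sum_m|c_{jm}(f)|^2\le r_j^3\sup_{4D_j}|f'|^2$. So by (6), the map $Vf=(c_{jm}(f))_{j,m}$ is bounded from $K_\vartheta$ to $\ell^2$.

On $2D_j$, the Cauchy–Schwarz inequality gives $r_j^3|f'|^2\le2\sum_m2^{-m}|c_{jm}(f)|^2$. Inserting this into (2), we obtain

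$$
\|C_\varphi f\|^2\le|f(\varphi(0))|^2+4\sum_{j,m}2^{-m}a_j|c_{jm}(f)|^2=\|Rf\|^2 .
$$

Here $Rf=\bigl(f(\varphi(0)),\,2\Lambda Vf\bigr)\in\mathbb C\oplus\ell^2$, and $\Lambda$ is the diagonal operator with entries $(2^{-m}a_j)^{1/2}$. Since $\sum_{j,m}2^{-mq}a_j^q<\infty$, we have $\Lambda\in\mathcal S_p$, and hence $R\in\mathcal S_p$. The displayed inequality says that $C_\varphi=XR$ for a contraction $X$. So $C_\varphi\in\mathcal S_p$.

### Step 3: if $C_\varphi\in\mathcal S_p$, then $\sum_j a_j^q<\infty$

For each regular $j$ with $a_j>0$, let $\nu_j$ be the probability measure $N\,dA/(r_j^3a_j)$ on $2D_j$, and define

$$
\ell_j(f)=r_j^{3/2}\int f'\,d\nu_j\qquad(f\in K_\vartheta).
$$

By (5), $\|\ell_j\|\ge\operatorname{Re}\ell_j(f_{z_j})\gtrsim1$. By (6), $\sum_j|\ell_j(f)|^2\lesssim\|f\|^2$. By the Cauchy–Schwarz inequality and (2),

$$
a_j|\ell_j(f)|^2\le\int_{2D_j}|f'|^2N\,dA\le\|C_\varphi f\|^2 .
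$$

Lemma 3, with $T=C_\varphi$ and $b_j=a_j^{1/2}$, gives $\sum_j a_j^q<\infty$. This completes the proof of the theorem. ∎
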